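\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Qp{\mathbb{Q}_p}
\def\Qb{\breve{\mathbb{Q}}_p}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\Ol{\mathcal{O}}
\def\Fil{\mathrm{Fil}}
\def\gr{\mathrm{gr}}
\def\Gal{\mathrm{Gal}}
\def\st{\mathrm{st}}
\def\dR{\mathrm{dR}}
\def\ph{\varphi}
\def\al{\alpha}
\def\be{\beta}
\def\eps{\varepsilon}

\begin{document}

\title{On weak admissibility with several filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

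\begin{abstract}
We answer a question of Poyeton and Vanni on products of $p$-adic Galois groups. In
several variables weak admissibility does not imply admissibility: a weakly admissible
module is admissible if and only if an explicit quadratic invariant vanishes. We also
prove a Colmez--Fontaine theorem for isocrystals modified at several points of the
Fargues--Fontaine curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $(K_\al)_{\al\in\Delta}$ be a finite family of finite extensions of $\Qp$, and let
$G_\Delta$ be the product of their absolute Galois groups. The $p$-adic representations
of $G_\Delta$ are described by multivariable $(\ph,\Gamma)$-modules, by work of
Z\'abr\'adi (\cite{Za}) and Carter--Kedlaya--Z\'abr\'adi (\cite{CKZ}). Their de Rham
theory is due to Brinon--Chiarellotto--Mazzari (\cite{BCM}), and their crystalline and
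semi-stable theory to Poyeton--Vanni (\cite{PV}). A semi-stable representation $V$
gives a module
\[ D_{\st,\Delta}(V) \]
with a Frobenius $\ph_\al$, a monodromy operator $N_\al$ and a filtration $\Fil_\al$ for
each $\al$. The modules obtained in this way are called admissible.

In one variable, Colmez and Fontaine (\cite{CF}) proved that admissibility is equivalent
to a numerical condition, weak admissibility. In the introduction of \cite{PV}, Poyeton
and Vanni leave open whether this equivalence persists in several variables. We take
weak admissibility in the strong sense that Fontaine's condition holds in each variable
separately (def.~\ref{def:module}). For $\al\neq\be$ we define the \emph{defect}
\[ c_{\al\be}(D)=t_N^{\al\be}(D)-t_H^{\al\be}(D). \]
The first term is the sum of the products of the slopes of $\ph_\al$ and $\ph_\be$. The
second is the sum of the products of the jumps of $\Fil_\al$ and $\Fil_\be$, in a basis
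adapted to both. Our main result is the following.

\begin{theorem}[theo.~\ref{thm:main}, prop.~\ref{prop:defect}, cor.~\ref{cor:counter}]
\label{thm:A}\
\begin{enumerate}
\item A weakly admissible module satisfies $c_{\al\be}\geq0$ for all $\al\neq\be$.
\item The functor $D_{\st,\Delta}$ is an equivalence from the semi-stable
representations of $G_\Delta$ to the weakly admissible modules with $c_{\al\be}=0$ for
all $\al\neq\be$.
\item If $|\Delta|\geq2$, there is a weakly admissible module of rank $3$, with
$N_\al=0$ and jumps in $\{0,1\}$, which is not admissible.
\end{enumerate}
\end{theorem}

The answer to the question is thus negative, and (2) is the classification which takes
the place of the Colmez--Fontaine theorem. No condition involving three or more
variables is needed. The statement resembles Bogomolov's inequality and its equality
case, with $c_{\al\be}$ in the role of the second Chern class. For two copies of $\Qp$
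we also determine all the Hodge types for which weak admissibility does imply
admissibility (theo.~\ref{thm:types}).

Several filtrations also occur with a single Frobenius, in Scholze's theory of shtukas
with several legs (\cite{SW}). Let $D$ be an isocrystal over $\Qb$, and let
$\Fil_1,\dots,\Fil_r$ be arbitrary filtrations defined over a finite extension $K$ of
$\Qb$. Given a position $\iota$ of $r$ distinct legs on a Fargues--Fontaine curve, we
modify the vector bundle attached to $D$ by $\Fil_i$ at the $i$-th leg, and get a bundle
$\E(D,\iota)$. Weak admissibility is now defined with the sum of the degrees of the
filtrations, as in the work of Faltings--W\"ustholz (\cite{FW}). Here no quadratic
condition appears.

\begin{theorem}[theo.~\ref{thm:legs}]\label{thm:B}
The object $(D,\Fil_1,\dots,\Fil_r)$ is weakly admissible if and only if $\E(D,\iota)$
is trivial for some position $\iota$. There are explicit positions, independent of $D$
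and of the filtrations, at which $\E(D,\iota)$ is trivial for every weakly admissible
object.
\end{theorem}

For $r=1$ this is the crystalline case of the Colmez--Fontaine theorem. In general one
cannot replace ``some position'' by ``every position'' (ex.~\ref{ex:special}).

To prove theorem \ref{thm:A} we test weak admissibility in the variable $\al$ on the
steps of $\Fil_\be$. The sum of the resulting inequalities is computed by the scalar
product of two filtrations, a tool taken from Totaro (\cite{To}, see also \cite{DOR}).
In the case of equality these steps are themselves weakly admissible, and the theorem of
Colmez and Fontaine can be applied one variable at a time. For theorem \ref{thm:B} we
use that weak admissibility is semi-stability tested only on the subbundles which come
from the isocrystal (cf.\ \cite{CFS} prop.~2.7 for one leg). Following the method of
Fargues and Fontaine (\cite{FF} chap.~10), we show by Galois invariance that the
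Harder--Narasimhan filtration consists of such subbundles. The new step is the
construction of positions on which $r$ copies of $\Gal(\overline K|K)$ act, and the
computation of the invariant functions for them.

Section \ref{sec:modules} contains the definitions. Section \ref{sec:defect} gives a
formula for the defect, from which the classification is deduced in section
\ref{sec:proof}. The counterexamples and the list of Hodge types are in section
\ref{sec:examples}. Theorem \ref{thm:B} is proved in section \ref{sec:legs}.

\section*{Notations}

\begin{itemize}
\item $F_\al$ is the maximal unramified subfield of $K_\al$, $e_\al=[K_\al:F_\al]$, and
$G_\al=\Gal(\overline K_\al|K_\al)$.
\item For $I\subset\Delta$ we put $F_I=\bigotimes_{\al\in I}F_\al$ and
$G_I=\prod_{\al\in I}G_\al$.
\item Tensor products and dimensions without subscript are over $\Qp$, and $v$ is the
valuation with $v(p)=1$.
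\item $B_\al$ is Fontaine's ring $B_\st$ for $K_\al$. We fix an embedding
$K_\al\otimes_{F_\al}B_\al\subset B_\dR$, and hence a filtration on this ring.
\item Filtrations are decreasing, exhaustive, separated and indexed by $\Z$.
\item Representations of $G_I$ are continuous and finite dimensional over $\Qp$.
\item $k=\overline{\mathbb F}_p$ and $\Qb=W(k)[1/p]$.
\end{itemize}

\section{Filtered modules in several variables}\label{sec:modules}

\subsection{One variable}
A filtered $(\ph,N)$-module over $K_\al$ is a finite dimensional $F_\al$-vector space
$M$ with a bijective Frobenius-semilinear map $\ph$, a linear map $N$ such that
$N\ph=p\ph N$, and a filtration of $K_\al\otimes_{F_\al}M$ by $K_\al$-subspaces. Let
$M=\bigoplus_\lambda M_\lambda$ be the slope decomposition. We put
\[
h_\al(M)=\frac1{e_\al}\sum_i i\dim\gr^i(K_\al\otimes_{F_\al}M),\qquad
\nu_\al(M)=\sum_\lambda\lambda\dim M_\lambda,\qquad \eps_\al=\nu_\al-h_\al.
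\]
Thus $h_\al$ and $\nu_\al$ are $[F_\al:\Qp]$ times Fontaine's $t_H$ and $t_N$. A
subobject is an $F_\al$-subspace stable under $\ph$ and $N$, with the induced
filtration. The module $M$ is weakly admissible if $\eps_\al(M)=0$ and
$\eps_\al(M')\geq0$ for all subobjects $M'$. In this case a subobject $M'$ is weakly
admissible if and only if $\eps_\al(M')=0$. Direct summands and extensions of weakly
admissible modules are weakly admissible.

\begin{theorem}[\cite{Fo}, \cite{CF}]\label{thm:CF}
The functor $D_\al(W)=(B_\al\otimes W)^{G_\al}$ is an equivalence from the semi-stable
representations of $G_\al$ to the weakly admissible filtered $(\ph,N)$-modules over
$K_\al$. A quasi-inverse is
\[V_\al(M)=(B_\al\otimes_{F_\al}M)^{\ph=1,N=0}\cap\Fil^0.\]
For $W$ semi-stable, the natural map $B_\al\otimes_{F_\al}D_\al(W)\to B_\al\otimes W$ is
an isomorphism. Every subrepresentation $W'\subset W$ is semi-stable, and $D_\al(W')$ is
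a subobject of $D_\al(W)$.
\end{theorem}

\subsection{Several variables}

\begin{definition}\label{def:module}
Let $I\subset\Delta$. An \emph{$I$-module} is a finitely generated $F_I$-module $D$
together with, for each $\al\in I$, a structure
\[D^{(\al)}=(D,\ph_\al,N_\al,\Fil_\al)\]
of filtered $(\ph,N)$-module over $K_\al$ on the underlying $F_\al$-vector space. We
require that, for $\be\neq\al$, the maps $\ph_\be$, $N_\be$ and the elements of $F_\be$
be endomorphisms of $D^{(\al)}$. A morphism of $I$-modules is an $F_I$-linear map which
is a morphism for each of these structures. We call $D$ \emph{weakly admissible} if
every $D^{(\al)}$ is weakly admissible.
\end{definition}

So the operators with different indices commute, and $\Fil_\al$ is stable under the
operators of index $\be\neq\al$. The partial Frobenius maps permute the factors of $F_I$
transitively, so $D$ is free over $F_I$.

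A representation $V$ of $G_\Delta$ is \emph{semi-stable} if its restriction to each
$G_\al$ is semi-stable. We put $B_\Delta=\bigotimes_\al B_\al$ and
\[D_{\st,\Delta}(V)=(B_\Delta\otimes V)^{G_\Delta},\]
with $\ph_\al$, $N_\al$ and $\Fil_\al$ induced by those of $B_\al$. Taking invariants
commutes with tensoring by a vector space with trivial action. Hence $D_{\st,\Delta}$ is
the composite of the functors $D_\al$, in any order. A $\Delta$-module is
\emph{admissible} if it is isomorphic to $D_{\st,\Delta}(V)$ with $V$ semi-stable.

\begin{remark}
The period rings of \cite{BCM} and \cite{PV} are built from completed tensor products.
Completing $B_\Delta$ changes neither the semi-stable representations nor the functor.
Indeed, let $\widehat B\supset B_\Delta$ be an algebra with an action of $G_\Delta$ such
that $\widehat B^{G_\Delta}=F_\Delta$. Suppose that for each $\al$ the $B_\al$-linear
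$G_\al$-equivariant maps $\pi:\widehat B\to B_\al$ separate points. For a completed
tensor product, such maps are given by the continuous linear forms on the other factors.

If $V$ is semi-stable, the comparison isomorphisms give
$B_\Delta\otimes_{F_\Delta}D_{\st,\Delta}(V)=B_\Delta\otimes V$. So
$(\widehat B\otimes V)^{G_\Delta}$ equals $D_{\st,\Delta}(V)$ and generates
$\widehat B\otimes V$. If $V$ is not semi-stable for some $G_\al$, there is a nonzero
$B_\al$-linear form $u$ on $B_\al\otimes V$ which kills $D_\al(V)$. For an invariant
$z\in\widehat B\otimes V$ we get $\pi(u(z))=u((\pi\otimes1)z)=0$ for all $\pi$, so
$u(z)=0$. The invariants then do not generate $\widehat B\otimes V$.
\end{remark}

\section{The defect}\label{sec:defect}

Let $D$ be an $I$-module, let $d=\dim F_I$, and let $\al\neq\be$ be in $I$. The slope
decomposition is functorial, so $D=\bigoplus D_{\lambda,\lambda'}$, where
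$D_{\lambda,\lambda'}$ has slope $\lambda$ for $\ph_\al$ and slope $\lambda'$ for
$\ph_\be$. The space
\[D_{\al\be}=K_\al\otimes_{F_\al}(K_\be\otimes_{F_\be}D)\]
carries both filtrations.

\begin{definition}
We put
\[
t_N^{\al\be}(D)=\frac1d\sum_{\lambda,\lambda'}\lambda\lambda'\dim D_{\lambda,\lambda'},
\qquad
t_H^{\al\be}(D)=\frac1{e_\al e_\be d}\sum_{i,j}ij\dim\gr^i_\al\gr^j_\be D_{\al\be},
\]
and $c_{\al\be}(D)=t_N^{\al\be}(D)-t_H^{\al\be}(D)$.
\end{definition}

These numbers are additive in direct sums. They are symmetric in $\al$ and $\be$, because
two filtrations of a vector space have a common adapted basis. Forgetting a third variable
multiplies them by a positive constant.

\begin{proposition}\label{prop:defect}
Let $D$ be weakly admissible. View $M=K_\be\otimes_{F_\be}D$ as a filtered
$(\ph,N)$-module over $K_\al$. Then $M$ is weakly admissible, the $\Fil_\be^jM$ are
subobjects of $M$, and
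\begin{equation}\label{eq:defect}
e_\be\, d\; c_{\al\be}(D)=\sum_{j\in\Z}\eps_\al(\Fil^j_\be M).
\end{equation}
In particular $c_{\al\be}(D)\geq0$, with equality if and only if every $\Fil^j_\be M$ is
weakly admissible over $K_\al$.
\end{proposition}

\begin{proof}
A basis of $K_\be$ over $F_\be$ identifies $M$ with $(D^{(\al)})^{\oplus e_\be}$, so $M$
is weakly admissible. The $\Fil_\be^jM$ are subobjects by definition \ref{def:module}.
Give $\gr_\be^jM$ the quotient filtration. Since $\eps_\al$ is additive and
$\eps_\al(M)=0$, the sum in \eqref{eq:defect} is finite, and summation by parts gives
\[
\sum_j\eps_\al(\Fil_\be^jM)=\sum_j j\,\nu_\al(\gr^j_\be M)-\sum_j j\,h_\al(\gr^j_\be M).
\]
The last sum is $e_\be d\,t_H^{\al\be}(D)$ by definition.

Let $D=\bigoplus_\lambda D_\lambda$ be the slope decomposition for $\ph_\al$. It is
stable under $F_\be$, $\ph_\be$ and $N_\be$. Each $\Fil^j_\be M$ is a $\ph_\al$-stable
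$F_\al$-subspace, so it is the sum of its intersections with the
$K_\be\otimes_{F_\be}D_\lambda$. Thus $D_\lambda$ is a direct summand of $D^{(\be)}$, and
therefore $h_\be(D_\lambda)=\nu_\be(D_\lambda)$. It follows that
\begin{align*}
\sum_j j\,\nu_\al(\gr^j_\be M)
&=\sum_\lambda\lambda\sum_j j\dim\gr_\be^j(K_\be\otimes_{F_\be}D_\lambda)\\
&=e_\be\sum_\lambda\lambda\,h_\be(D_\lambda)
=e_\be\sum_\lambda\lambda\,\nu_\be(D_\lambda)=e_\be d\,t_N^{\al\be}(D).
\end{align*}
This proves \eqref{eq:defect}. All the terms on its right hand side are nonnegative,
which gives the last assertion.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We call an $I$-module \emph{flat} if it is weakly admissible and $c_{\al\be}=0$ for all
$\al\neq\be$ in $I$. For $m\geq1$, the module $D^{\oplus m}$ is flat if and only if $D$
is flat.

\begin{theorem}\label{thm:main}
The functor $D_{\st,\Delta}$ is an equivalence from the category of semi-stable
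representations of $G_\Delta$ to the category of flat $\Delta$-modules.
\end{theorem}

\begin{proof}
For $I\subset\Delta$, let $\mathcal C_I$ be the category of flat $I$-modules with a
continuous action of $G_{\Delta\setminus I}$ by automorphisms, semi-stable for each
$G_\gamma$ with $\gamma\notin I$. The two categories in the statement are
$\mathcal C_\emptyset$ and $\mathcal C_\Delta$. It is enough to show that, for
$I=J\sqcup\{\al\}$, the functor $D_\al$ induces an equivalence
$\mathcal C_J\to\mathcal C_I$.

\medskip\noindent
\textbf{From $\mathcal C_J$ to $\mathcal C_I$.}
Let $W\in\mathcal C_J$ and $D=D_\al(W)$. For $\be\in J$ the field $F_\be$ and the
operators $\ph_\be$, $N_\be$ act on $D$ by functoriality. We have
$K_\be\otimes_{F_\be}D=D_\al(K_\be\otimes_{F_\be}W)$, and we set
\begin{equation}\label{eq:fil}
\Fil^j_\be(K_\be\otimes_{F_\be}D)=D_\al\big(\Fil^j_\be(K_\be\otimes_{F_\be}W)\big).
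\end{equation}
This makes $D$ an $I$-module. By lemma \ref{lem:transport} below, it is flat as a
$J$-module. By theorem \ref{thm:CF}, $D^{(\al)}$ is weakly admissible, and the spaces
\eqref{eq:fil} are weakly admissible subobjects over $K_\al$. Proposition
\ref{prop:defect} gives $c_{\al\be}(D)=0$ for all $\be\in J$. So $D$ is a flat
$I$-module.

For $\gamma\notin I$, the $G_\gamma$-module $B_\al\otimes W$ is a direct sum of copies
of $W$. Its finite dimensional submodule $D$ is therefore continuous and semi-stable.
Hence $D\in\mathcal C_I$.

\medskip\noindent
\textbf{From $\mathcal C_I$ to $\mathcal C_J$.}
Let $D\in\mathcal C_I$ and $W=V_\al(D^{(\al)})$. By theorem \ref{thm:CF} this is a
semi-stable representation of $G_\al$ with $D_\al(W)=D^{(\al)}$. By functoriality it
carries actions of $F_\be$, $\ph_\be$, $N_\be$ for $\be\in J$, and of
$G_{\Delta\setminus I}$. These commute with $G_\al$ and satisfy the same relations as on
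$D$. For $\gamma\notin I$, the inclusion $W\subset B_\al\otimes_{F_\al}D$ shows as above
that the action of $G_\gamma$ is continuous and semi-stable.

Let $\be\in J$. Since $c_{\al\be}(D)=0$, proposition \ref{prop:defect} shows that the
$\Fil^j_\be(K_\be\otimes_{F_\be}D)$ are weakly admissible over $K_\al$. We set
\[
\Fil^j_\be(K_\be\otimes_{F_\be}W)=V_\al\big(\Fil^j_\be(K_\be\otimes_{F_\be}D)\big).
\]
By functoriality these are $K_\be$-subspaces, stable under $G_{\Delta\setminus J}$ and
under the scalars and operators of index in $J\setminus\{\be\}$. So $W$ is a $J$-module,
and \eqref{eq:fil} holds by theorem \ref{thm:CF}. Lemma \ref{lem:transport} now shows
that $W$ is flat. Hence $W\in\mathcal C_J$.

Both constructions are functorial, and they are quasi-inverse to each other by theorem
\ref{thm:CF}.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $W$ be a $J$-module with a semi-stable action of $G_\al$ by automorphisms, where
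$\al\notin J$. Give $D=D_\al(W)$ the structure of $J$-module described above. Then there
are integers $a,b\geq1$ and an isomorphism of $J$-modules
$D^{\oplus a}\simeq W^{\oplus b}$.
\end{lemma}

\begin{proof}
For a commutative $F_\al$-algebra $A$, consider the $A$-linear isomorphisms
\[A\otimes_{F_\al}D\longrightarrow A\otimes W\]
which commute with $F_\be$, $\ph_\be$, $N_\be$ and identify the filtrations $\Fil_\be$,
for all $\be\in J$. These are linear conditions on the map and on its inverse. So these
isomorphisms are the $A$-points of an affine scheme of finite type over $F_\al$.

The comparison isomorphism of theorem \ref{thm:CF} is a $B_\al$-point of this scheme. It
commutes with the operators by functoriality. It identifies the filtrations, as one sees
by applying the same theorem to $\Fil_\be^j(K_\be\otimes_{F_\be}W)$. The scheme is thus
nonempty, so it has a point over a finite extension $A$ of $F_\al$. Forgetting the action
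of $A$ gives the result, with $a=[A:F_\al]$ and $b=[A:\Qp]$.
\end{proof}

\section{Weakly admissible modules which are not admissible}\label{sec:examples}

\subsection{Examples}
We first take $\Delta=\{1,2\}$ and $K_1=K_2=\Qp$. To \emph{twist} a module is to multiply
$\ph_\al$ by $p^m$ and to add $m$ to the jumps of $\Fil_\al$. This preserves weak
admissibility, and it preserves the defect of a weakly admissible module by
\eqref{eq:defect}.

\begin{proposition}\label{prop:rank3}
Let $w_1\geq w_2\geq w_3$ and $u_1\geq u_2\geq u_3$ be integers. There is a weakly
admissible module of rank $3$ with $N_1=N_2=0$, with jumps $(w_i)$ for $\Fil_1$ and
$(u_i)$ for $\Fil_2$, and with
\[c_{12}=(w_1-w_2)(u_2-u_3)+(w_2-w_3)(u_1-u_2).\]
\end{proposition}

\begin{proof}
After twisting we may assume $w_2=u_2=0$. In a basis $(f_0,f_1,f_2)$, put
\[
\ph_1=\mathrm{diag}\big(1,(1+p)p^{w_1+w_3},1\big),\qquad
\ph_2=\mathrm{diag}\big(1,1,(1+p)p^{u_1+u_3}\big).
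\]
Let $\Fil_1$ be split by the basis $(f_0+f_1,f_2,f_1)$ with jumps $(w_1,0,w_3)$. Let
$\Fil_2$ be split by the basis $(f_0+f_2,f_1,f_2)$ with jumps $(u_1,0,u_3)$. The first
basis consists of eigenvectors of $\ph_2$, and the second of eigenvectors of $\ph_1$. So
we get a $\Delta$-module $D$.

We have $D^{(1)}=\langle f_0,f_1\rangle\oplus\langle f_2\rangle$, and $\eps_1$ vanishes
on both summands. The $\ph_1$-stable lines in the first summand are spanned by $f_0$ and
$f_1$. Both have jump $w_3$, and their slopes $0$ and $w_1+w_3$ are at least $w_3$. So
$D^{(1)}$ is weakly admissible, and by symmetry so is $D^{(2)}$.

Clearly $t_N^{12}=0$. The flags
\[
\langle f_0+f_1\rangle\subset\langle f_0+f_1,f_2\rangle,\qquad
\langle f_0+f_2\rangle\subset\langle f_0+f_2,f_1\rangle
\]
are opposite, so $t_H^{12}=w_1u_3+w_3u_1$. This gives the formula.
\end{proof}

\begin{corollary}\label{cor:counter}
For any family $(K_\al)_{\al\in\Delta}$ with $|\Delta|\geq2$, there is a weakly
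admissible $\Delta$-module of rank $3$, with all $N_\al=0$ and jumps in $\{0,1\}$, which
is not admissible.
\end{corollary}

\begin{proof}
Let $D_0$ be the module of proposition \ref{prop:rank3} for $w=(1,1,0)$ and $u=(1,0,0)$.
Label two elements of $\Delta$ by $1$ and $2$. For the other indices, give $D_0$ the
identity as Frobenius and the trivial filtration. Put $D=F_\Delta\otimes D_0$, extending
the Frobenius maps semilinearly and the filtrations linearly. Each $D^{(\al)}$ is a sum
of copies of the base change of $D_0^{(\al)}$ from $\Qp$ to $K_\al$, so it is weakly
admissible. We have $c_{12}(D)=c_{12}(D_0)=1$, and theorem \ref{thm:main} applies.
\end{proof}

If all jumps are nonnegative, then
\[
e_\al e_\be d\; t_H^{\al\be}=\sum_{i,j\geq1}\dim(\Fil^i_\al\cap\Fil^j_\be).
\]
Fix the operators and the jumps. Among weakly admissible filtrations, admissibility is
the condition $t_H^{\al\be}\geq t_N^{\al\be}$ for all $\al\neq\be$, which is thus Zariski
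closed. In contrast with the case of one variable (\cite{RZ} chap.~1), it is not open.

\begin{example}
Let $K_1=K_2=\Qp$. Let $D$ have the basis $(f_{ij})_{i,j\in\{0,1\}}$, with
$\ph_1f_{ij}=p^if_{ij}$, $\ph_2f_{ij}=p^jf_{ij}$ and $N_1=N_2=0$. For
$(a_0,a_1,b_0,b_1)\in\Qp^4$ consider the filtrations with jumps in $\{0,1\}$ given by
\[
\Fil_1^1=\langle f_{10}+a_0f_{00},\ f_{11}+a_1f_{01}\rangle,\qquad
\Fil_2^1=\langle f_{01}+b_0f_{00},\ f_{11}+b_1f_{10}\rangle .
\]
Each $D^{(\al)}$ is a successive extension of weakly admissible lines, so $D$ is always
weakly admissible. We have $t_N^{12}=1$ and $t_H^{12}=\dim(\Fil_1^1\cap\Fil_2^1)$. Hence
$D$ is admissible exactly on the quadric $a_0b_1=a_1b_0$. In particular, no variant of
weak admissibility which is an open condition on the filtrations can be equivalent to
admissibility.
\end{example}

\subsection{The Hodge types for which the two notions agree}
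The \emph{type} of a filtration is the nonincreasing sequence of its jumps, counted with
multiplicity.

\begin{theorem}\label{thm:types}
Let $\Delta=\{1,2\}$ and $K_1=K_2=\Qp$, and let $\mu_1,\mu_2\in\Z^n$ be nonincreasing.
Every weakly admissible module of type $(\mu_1,\mu_2)$ is admissible if and only if one
of the following holds:
\begin{enumerate}
\item $\mu_1$ or $\mu_2$ is constant;
\item in both $\mu_1$ and $\mu_2$, the last $n-1$ entries are equal;
\item in both $\mu_1$ and $\mu_2$, the first $n-1$ entries are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be weakly admissible of type $(\mu_1,\mu_2)$. In case (1), formula
\eqref{eq:defect} gives $c_{12}=0$. Duality preserves weak admissibility and $c_{12}$,
and it exchanges (2) and (3). So consider case (2). After twisting we may assume
$\mu_\al=(a_\al,0,\dots,0)$ with $a_\al>0$.

The part of $D$ of negative slope for $\ph_\al$ is a subobject of $D^{(\al)}$, so it is
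zero. The slopes of $\ph_\al$ are thus nonnegative, with sum $a_\al$. Let $\ell_\al$ be
the line $\Fil^1_\al$. Then $\ph_1$ acts on $\ell_2$ by a scalar $z_1$, and $\ph_2$ acts
on $\ell_1$ by a scalar $z_2$. The nilpotent operator $N_2$ kills $\ell_1$. Formula
\eqref{eq:defect} reads $c_{12}=a_2\,\eps_1(\ell_2)$.

If $\ell_1=\ell_2$, then $\eps_1(\ell_2)=v(z_1)-a_1\leq0$, so $c_{12}=0$. Suppose that
$\ell_1\neq\ell_2$ and $c_{12}>0$. Then $v(z_1)>0$. Let $S$ be the subobject of $D^{(1)}$
generated by $\ell_1$. We have $\nu_1(S)\geq h_1(S)=a_1$, so $\ph_1$ has slope $0$ on
$D/S$. Hence $\ell_2\subset S$. Since $\ph_2$ and $N_2$ commute with $\ph_1$ and $N_1$,
they act on $S$ by $z_2$ and $0$. So $\ell_2$ is a subobject of $D^{(2)}$, and
$v(z_2)\geq a_2$. But then the slopes of $\ph_2$ on $\ell_1\oplus\ell_2$ add up to at
least $2a_2$, which is impossible. In all cases $c_{12}=0$, and $D$ is admissible.

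Suppose now that none of (1), (2), (3) holds, so that $n\geq3$. Say that a type has
property (P) if its first $n-1$ entries are not all equal, and property (Q) if its last
$n-1$ entries are not all equal. A nonconstant type has at least one of these properties.
By assumption both types are nonconstant, one of them has (P), and one of them has (Q).
So, up to exchanging the indices, $\mu_1$ has (P) and $\mu_2$ has (Q). We can then extract
$w_1>w_2\geq w_3$ from $\mu_1$ and $u_1\geq u_2>u_3$ from $\mu_2$. The module of
proposition \ref{prop:rank3} has $c_{12}>0$. Its direct sum with weakly admissible
modules of rank one carrying the remaining jumps has type $(\mu_1,\mu_2)$, and is not
admissible.
\end{proof}

\section{Several legs on the Fargues--Fontaine curve}\label{sec:legs}

In this section $K$ is a finite extension of $\Qb$, $C$ is the completion of
$\overline K$, and $G_K=\Gal(\overline K|K)$. The tilt $C^\flat$ is the completed
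algebraic closure of $k(\!(p^\flat)\!)$. The group $G_K$ acts on it by $k$-linear
isometries.

\subsection{The curve}
Let $L\supset k$ be a perfectoid field with a fixed absolute value. For $\rho\in(0,1)$
put
\[\Big|\sum_{n\gg-\infty}[a_n]p^n\Big|_\rho=\sup_n|a_n|\rho^n,\]
where $(a_n)$ is a bounded sequence in $L$. From now on $I$ denotes a compact subinterval
of $(0,1)$ with nonempty interior. Let $B_{L,I}$ be the completion of the ring of such
series for the norm $\|\cdot\|=\sup_{\rho\in I}|\cdot|_\rho$. These are the rings of
functions on the annuli which exhaust a space $Y_L$, and the curve is
$X_L=Y_L/\ph^\Z$. We use the following known facts.

\begin{enumerate}
\item[(F1)] Each $|\cdot|_\rho$ with $\rho\in I$ is a multiplicative norm on $B_{L,I}$.
For $f\neq0$, $\log|f|_\rho$ is a continuous convex function of $\log\rho$
(\cite{FF} chap.~1).
\item[(F2)] Let $L$ be algebraically closed. Then $B_{L,I}$ is a principal ideal domain,
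whose maximal ideals are the classical points of $Y_L$ with radius in $I$. The completed
local ring at such a point is the ring $B_\dR^+$ of its residue field. Vector bundles on
$X_L$ have Harder--Narasimhan filtrations, the semi-stable bundles of slope $0$ are
trivial, and $H^0(X_L,\Ol)=\Qp$ (\cite{FF} chap.~2, 6 and 8).
\item[(F3)] If $L'$ is the completed algebraic closure of $L$ and the endpoints of $I$
lie in $|L^\times|$, then $B_{L',I}^{\Gal(\overline L|L)}=B_{L,I}$. This is a special
case of $v$-descent (\cite{SW} prop.~19.5.3).
\item[(F4)] The point defined by $p-[p^\flat]$ is the only classical point of
$X_{C^\flat}$ with finite $G_K$-orbit (\cite{FF} prop.~10.1.1).
\end{enumerate}

All the fields below have countable divisible value groups. Let $0\neq f\in B_{L,I}$, and
let $\rho\notin|L^\times|$ be an interior point of $I$. The nonzero terms of a finite sum
$\sum[a_n]p^n$ have distinct norms at $\rho$. Approximating $f$ by such a sum, we find
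$a\in L^\times$ and $n\in\Z$ with
\begin{equation}\label{eq:dominant}
|f-[a]p^n|_{\rho'}<|a|\rho'^{\,n}\qquad\text{for all }\rho'\text{ close to }\rho.
\end{equation}
In particular $f$ becomes invertible on a small interval around $\rho$.

\subsection{Modifications at several points}
An \emph{$r$-filtered isocrystal} is an isocrystal $(D,\ph)$ over $\Qb$ with filtrations
$\Fil_1,\dots,\Fil_r$ of $D_K=K\otimes_{\Qb}D$. Its degree is
\[\deg D=\sum_{i=1}^r\sum_j j\dim_K\gr_i^jD_K-v(\det\ph).\]
It is \emph{weakly admissible} if $\deg D=0$ and $\deg D'\leq0$ for every sub-isocrystal
$D'$ with the induced filtrations.

Let $\Omega\supset k$ be an algebraically closed perfectoid field. A continuous
$k$-embedding $\iota_i:C^\flat\to\Omega$ defines a classical point $y_i$ of $Y_\Omega$,
the zero of $\xi_i=p-[\iota_i(p^\flat)]$. The points in the $\ph$-orbit of $y_i$ have
radii $|\iota_i(p^\flat)|^{p^m}$, $m\in\Z$. The embedding also gives
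$K\subset B_\dR^+(C)\to\widehat\Ol_{y_i}$. A \emph{position} is a tuple
$\iota=(\iota_1,\dots,\iota_r)$ such that the $y_i$ have distinct images in $X_\Omega$.

Given a position, we modify the $\ph$-equivariant bundle $D\otimes_{\Qb}\Ol_{Y_\Omega}$
at each $y_i$ by the lattice
\[\Lambda_i=\sum_j\Fil_i^jD_K\otimes_K\xi_i^{-j}\widehat\Ol_{y_i},\]
and at the $\ph$-translates of $y_i$ by the translated lattices. The result descends to a
bundle $\E(D,\iota)$ on $X_\Omega$, of degree $\deg D$. A sub-isocrystal $D'$ gives a
saturated subbundle $\E(D',\iota)$.

\subsection{Independent positions}
Choose positive real numbers $s_1,\dots,s_r$ which are linearly independent over $\Q$.
Let $L_i$ be the field $C^\flat$ with the absolute value such that $|p^\flat|=e^{-s_i}$.
Its value group is $e^{s_i\Q}$ and its residue field is $k$.

A $k$-subspace of $L_i$ of dimension $m$ therefore takes exactly $m$ nonzero absolute
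values. It has a basis whose elements have distinct absolute values, and such a basis
extends to one of any larger finite dimensional subspace. The algebraic closure of
$k(p^\flat)$ is countable and dense in $L_i$. So $L_i$ has a dense $k$-subspace with a
basis whose elements have distinct absolute values.

Give $L_1\otimes_k\dots\otimes_kL_r$ the tensor product norm. Tensor products of bases as
above are orthogonal. Their elements have distinct norms, by the choice of the $s_i$.
Every nonzero element is thus of the form $u(1+z)$, where $u$ is a pure tensor and
$|z|<1$. Hence the norm is multiplicative, and the completion
\[\Omega_0=L_1\widehat\otimes_k\cdots\widehat\otimes_kL_r\]
is a field. It is perfect, so it is perfectoid. The group $G_K^r$ acts on it by
isometries.

\begin{definition}
Let $\Omega$ be the completed algebraic closure of $\Omega_0$. The embeddings
$\iota_i:L_i\to\Omega$ form an \emph{independent position}. We denote by $\G$ the group
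of isometric automorphisms of $\Omega$ which preserve $\Omega_0$ and act on it through
$G_K^r$.
\end{definition}

The radii $e^{-s_ip^m}$ are pairwise distinct, so this is indeed a position. There is an
exact sequence
\[1\longrightarrow\Gal(\overline\Omega_0|\Omega_0)\longrightarrow\G\longrightarrow
G_K^r\longrightarrow1.\]
The group $\G$ fixes each $y_i$, and it fixes the subfield $K$ of $\widehat\Ol_{y_i}$. So
$\E(D,\iota)$ is $\G$-equivariant. We call an interval $I$ \emph{good} if its endpoints
lie in $|\Omega_0^\times|$ and it contains none of the radii $e^{-s_ip^m}$.

\subsection{Weakly admissible implies admissible}

\begin{theorem}\label{thm:legs}
For an $r$-filtered isocrystal $D$ the following are equivalent:
\begin{enumerate}
\item $D$ is weakly admissible;
\item $\E(D,\iota)$ is trivial for some position $\iota$;
\item $\E(D,\iota)$ is trivial for every independent position $\iota$.
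\end{enumerate}
At an independent position, $D\mapsto H^0(X_\Omega,\E(D,\iota))$ is a fully faithful,
rank preserving functor from weakly admissible objects to $\Qp$-linear representations
of $\G$.
\end{theorem}

\begin{proof}
Clearly (3) implies (2). The subbundles of a trivial bundle have degree $\leq0$, so (2)
implies (1).

Let $\iota$ be an independent position, and let $\E'$ be a step of the Harder--Narasimhan
filtration of $\E=\E(D,\iota)$. It is stable under $\G$, by uniqueness. We show that it
comes from a sub-isocrystal.

Over a good interval $I$, the subbundle $\E'$ is a $\G$-stable direct summand of
$D\otimes_{\Qb}B_{\Omega,I}$. Fix a basis of $D$, and take the basis in reduced echelon
form of this summand over the fraction field of $B_{\Omega,I}$. This basis is unique, so
its coordinates are fixed by $\G$. By \eqref{eq:dominant}, they lie in $B_{\Omega,I}$
after replacing $I$ by a smaller good interval. By (F3) and lemma \ref{lem:invariants}
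below,
\begin{equation}\label{eq:invariants}
B_{\Omega,I}^{\G}=\Qb .
\end{equation}
So $\E'$ is equal over $I$ to $D'\otimes_{\Qb}B_{\Omega,I}$, for a subspace
$D'\subset D$.

For $I\subset I'$ the map $B_{\Omega,I'}\to B_{\Omega,I}$ is an injection of domains, by
(F1). A saturated subsheaf of a bundle on $Y_\Omega$ is therefore determined by its
restriction over $I$. Hence the pullback of $\E'$ to $Y_\Omega$ is the saturated subsheaf
generically spanned by $D'$. It is stable under $\ph$, so $\ph(D')=D'$ and
$\E'=\E(D',\iota)$.

If $D$ is weakly admissible, we get $\deg\E'\leq0=\deg\E$ for each step $\E'$. So $\E$ is
semi-stable of slope $0$, and it is trivial by (F2). Thus (1) implies (3).

Finally, let $D_1$ and $D_2$ be weakly admissible. Both bundles are trivial, so a
$\G$-equivariant map on global sections is the same as an equivariant map
$\E(D_1,\iota)\to\E(D_2,\iota)$. By \eqref{eq:invariants}, such a map comes from a unique
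$\Qb$-linear map $D_1\to D_2$. This map commutes with $\ph$. It respects the filtrations,
because $\Fil_i^jD_K=D_K\cap\xi_i^j\Lambda_i$.
\end{proof}

\begin{lemma}\label{lem:oneleg}
For $I$ good and $L=L_i$, we have $B_{L,I}^{G_K}=\Qb$.
\end{lemma}

\begin{proof}
Let $R=B_{L,I}^{G_K}$ and $0\neq f\in R$. The zeros of $f$ form a finite $G_K$-stable
set. This set is empty by (F4), since $I$ is good. So $f$ is a unit, and $R$ is a field.
By (F1) applied to $f$ and $f^{-1}$, the function $\log|f|_\rho$ is affine in $\log\rho$.
By \eqref{eq:dominant} we get $|f|_\rho=c\rho^n$ on $I$, with $c>0$ and $n\in\Z$.

Suppose $c\neq1$. The nonconstant function $\log c/\log\rho$ takes a rational value
$-m/N$, with $N\geq1$ and $m\neq0$, at an interior point $\rho_0$ of $I$. The element
$g=f^Np^{m-Nn}$ of $R$ satisfies $|g|_\rho=(\rho/\rho_0)^m$. So $|1+g|_\rho$ is equal to
$1$ on one side of $\rho_0$ and is larger than $1$ on the other side. This contradicts
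the previous paragraph applied to $1+g$. Hence $c=1$.

Fix an interior point $\rho\notin|L^\times|$ of $I$. We have shown that
$|R^\times|_\rho=\rho^\Z$. If $f\in R$ and $|f|_\rho=1$, then \eqref{eq:dominant} holds
with $n=0$ and $|a|=1$. Let $u\in k$ be the residue class of $a$. Then
\[|[a]-[u]|_\rho\leq\max(|a-u|,\rho)<1,\]
so $|f-[u]|_\rho<1$. Thus the valued field $R$ has the same value group and the same
residue field as its subfield $\Qb$. Since $\Qb$ is complete and discretely valued, we
get $R=\Qb$.
\end{proof}

\begin{lemma}\label{lem:invariants}
For $I$ good, we have $B_{\Omega_0,I}^{G_K^r}=\Qb$.
\end{lemma}

\begin{proof}
We keep $I$ fixed and use induction on the number of factors. The case of one factor is
lemma \ref{lem:oneleg}. Write $\Omega_0=L_1\widehat\otimes_k\Omega'$. Tensor products of
the bases chosen above give a family $(b_j)$ in $\Omega'$ whose $L_1$-span is dense in
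$\Omega_0$, and such that the $|b_j|$ are distinct modulo $|L_1^\times|$. We claim that
every $f\in B_{\Omega_0,I}$ has a unique expansion
\begin{equation}\label{eq:expansion}
f=\sum_jx_j[b_j],\qquad x_j\in B_{L_1,I},\quad\|x_j\|\,|b_j|\to0 .
\end{equation}

Consider a finite sum of this form. For an interior point $\rho\notin|\Omega_0^\times|$
of $I$, the norm of its $j$-th term, if nonzero, lies in $|L_1^\times|\rho^\Z|b_j|$.
These sets are disjoint. So
\[\Big|\sum_jx_j[b_j]\Big|_\rho=\max_j|x_j|_\rho|b_j|\]
for such $\rho$, and by continuity for all $\rho\in I$. This proves uniqueness. It also
shows that the sums \eqref{eq:expansion} form a closed $\Qp$-subspace $M$ of
$B_{\Omega_0,I}$.

Let $\theta=\max I<1$ and $a\in\Omega_0^\times$. Choose a finite sum $a'=\sum a_jb_j$,
with $a_j\in L_1$, such that $|a-a'|\leq\theta|a|$. Then $|a_jb_j|\leq|a|$ for all $j$.
Therefore
\[[a]-\sum_j[a_j][b_j]\in[a-a']+p\,[a]\,W(\Ol_{\Omega_0}),\]
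and this element has norm at most $\theta|a|$. Applying this to each term, we see that
every finite sum $f=\sum[a_n]p^n$ lies at distance at most $\theta\|f\|$ from $M$. By
density the same holds for every $f\in B_{\Omega_0,I}$. Iterating, and using that $M$ is
closed, we get $M=B_{\Omega_0,I}$. This proves the claim.

The first factor of $G_K^r$ fixes the $[b_j]$ and acts on the coefficients $x_j$. If $f$
is invariant, then all the $x_j$ lie in $\Qb$, by uniqueness and lemma \ref{lem:oneleg}.
So $f\in B_{\Omega',I}$, and we conclude by induction.
\end{proof}

\subsection{Complements}
The conclusion of theorem \ref{thm:legs} can fail at positions which are not independent.

\begin{example}\label{ex:special}
Let $K=\Qb$ and $r=3$. Let $D$ have the basis $(f_1,f_2)$, with $\ph f_1=f_2$ and
$\ph f_2=p^3f_1$. This isocrystal is simple. So any three lines $\Fil_i^1$, with jumps
$0$ and $1$, make it weakly admissible.

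A nonzero element of $\Ol(Y_\Omega)^{\ph^2=p}$ vanishes on exactly one $\ph^2$-orbit of
classical points (\cite{FF} chap.~6). Choose such an element $z_1$, and put
$z_2=p^{-2}\ph(z_1)$. Then $z=z_1f_1+z_2f_2$ satisfies $\ph(z)=p^2z$, so it defines a map
from $\Ol(-2)$ to the unmodified bundle of $D$.

The functions $z_1$ and $z_2$ have no common zero. So the functions $z_1+cz_2$, for
$c\in\Qp$, vanish on pairwise distinct $\ph^2$-orbits. Choose $c_1,c_2,c_3$ and zeros
$y_i$ of $z_1+c_iz_2$ with distinct images in $X_\Omega$. Embedding $C$ over $\Qb$ in the
residue fields of the $y_i$ and tilting, we get a position $\iota$. Take
$\Fil_i^1=\langle f_2-c_if_1\rangle$. Then $\xi_i^{-1}z\in\Lambda_i$ for each $i$. So $z$
extends to a nonzero map $\Ol(1)\to\E(D,\iota)$, and $\E(D,\iota)$ is not trivial.
\end{example}

Finally, the modules of proposition \ref{prop:rank3} do give representations of the
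larger group $\G$, even when they give none of $G_\Delta$.

\begin{corollary}
Suppose $K_\al=\Qp$ for all $\al$, and let $D$ be a weakly admissible $\Delta$-module
with all $N_\al=0$. Then $\Qb\otimes D$, with the Frobenius induced by
$\ph=\prod_\al\ph_\al$ and the filtrations $\Fil_\al$, is a weakly admissible
$|\Delta|$-filtered isocrystal. It therefore defines a representation of $\G$ of
dimension $\dim D$.
\end{corollary}

\begin{proof}
The degree is $-\sum_\al\eps_\al(D)=0$. By uniqueness, the Harder--Narasimhan filtration
of $\Qb\otimes D$ for the function $\deg$ is stable under the Frobenius of $\Qb$. So it
comes from a filtration of $D$ by $\ph$-stable subspaces.

Let $S\subset D$ be $\ph$-stable. Then $\ph_\al S$ is $\ph$-stable, with the same slopes
as $S$ and the same degree for each $\Fil_\be$ with $\be\neq\al$. It also has the same
degree for $\Fil_\al$, because $\ph_\al S=\big(\prod_{\be\neq\al}\ph_\be\big)^{-1}S$. The
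Harder--Narasimhan filtration is thus stable under every $\ph_\al$. Each of its steps $S$
has degree $-\sum_\al\eps_\al(S)\leq0$. So $\Qb\otimes D$ is weakly admissible, and
theorem \ref{thm:legs} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} O. Brinon, B. Chiarellotto, N. Mazzari, \emph{Multivariable de Rham
representations, Sen theory and $p$-adic differential equations}, Math. Res. Lett. 31
(2024).

\bibitem{CKZ} A. Carter, K. S. Kedlaya, G. Z\'abr\'adi, \emph{Drinfeld's lemma for
perfectoid spaces and overconvergence of multivariate $(\ph,\Gamma)$-modules}, Doc. Math.
26 (2021).

\bibitem{CFS} M. Chen, L. Fargues, X. Shen, \emph{On the structure of some $p$-adic
period domains}, Camb. J. Math. 9 (2021); arXiv:1710.06935.

\bibitem{CF} P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations
$p$-adiques semi-stables}, Invent. Math. 140 (2000).

\bibitem{DOR} J.-F. Dat, S. Orlik, M. Rapoport, \emph{Period domains over finite and
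$p$-adic fields}, Cambridge Tracts in Math. 183, 2010.

\bibitem{FW} G. Faltings, G. W\"ustholz, \emph{Diophantine approximations on projective
spaces}, Invent. Math. 116 (1994).

\bibitem{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en
th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem{Fo} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables},
Ast\'erisque 223 (1994).

\bibitem{PV} L. Poyeton, P. Vanni, \emph{Multivariable $p$-adic Hodge theory for products
of Galois groups}, arXiv:2502.12341.

\bibitem{RZ} M. Rapoport, T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of
Math. Studies 141, 1996.

\bibitem{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry},
Ann. of Math. Studies 207, 2020.

\bibitem{To} B. Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. 83
(1996).

\bibitem{Za} G. Z\'abr\'adi, \emph{Multivariable $(\ph,\Gamma)$-modules and products of
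Galois groups}, Math. Res. Lett. 25 (2018).

\end{thebibliography}

\end{document}
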